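\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cp}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Optimal generation of random regular graphs\\ in the semi-random graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the semi-random graph process, Builder is offered a uniformly random vertex out of $n$ and joins it to a vertex of his choice. We prove that he can generate a uniformly random $k$-regular graph in $(k/2+1/4+o_k(1))n$ rounds, where $o_k(1)\to0$ as $k\to\infty$. The constant $1/4$ is best possible, even if he only wants minimum degree $k$.

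This determines, up to $o_k(1)n$ rounds, the duration of the game for every monotone property that forces minimum degree $k$ and holds for a random $k$-regular graph. For example, $k$ edge-disjoint perfect matchings take $(k/2+1/4+o_k(1))n$ rounds, and $k$ edge-disjoint Hamilton cycles take $(k+1/4+o_k(1))n$ rounds. Previously only the leading term in $k$ was known.
\end{abstract}

\section{Introduction}

The semi-random graph process was proposed by Michaeli and first studied by Ben-Eliezer, Hefetz, Kronenberg, Parczyk, Shikhelman and Stojakovi\'c~\cite{BHKPSS}. A player called \emph{Builder} owns a multigraph on $[n]$, which initially has no edges. In each round he is offered a uniformly random vertex, independently of the past, and must at once join it to a vertex of his choice. He wants his multigraph to acquire a given monotone increasing property $\cp$ as early as possible.

\paragraph*{The formal setting.}
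Strategies may be randomized. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. As in~\cite{BHKPSS}, we write ``w.h.p.\ $\tau(\cp,n)\le m$'' if some strategy w.h.p.\ achieves $\cp$ within $m$ rounds. We write ``w.h.p.\ $\tau(\cp,n)\ge m$'' if every strategy w.h.p.\ needs at least $m$ rounds. The degree $k$ is always fixed as $n\to\infty$.

\medskip

Two games of linear length were solved in~\cite{BHKPSS}. Minimum degree $k$ takes $(h_k+o(1))n$ rounds, where $h_k$ comes from Wormald's differential equations for the min-degree process~\cite{WormaldDE}. The same is true of $k$-connectivity for $k\ge3$, and Gao and Koerts~\cite{GK} added the case $k=2$.

Spanning regular subgraphs are harder, because an edge at a vertex which already has enough edges cannot simply be kept. For perfect matchings and Hamilton cycles, MacRury and Surya~\cite{MS} showed that the optimal constants exist. They are known to lie in $[0.932,1.206]$ and $[1.265,1.818]$, respectively~\cite{GMP,FGMPS}. Koerts~\cite{Koerts} gave a strategy for $k$-factors whose duration is described by differential equations, and Parczyk and Schinzel~\cite{PS} treated triangle factors. Answering a question of Alon, Ben-Eliezer, Gishboliner, Hefetz and Krivelevich~\cite{BGHK} proved that any graph of maximum degree $k$ can be built in $(3k/2+o(k))n$ rounds. Anastos, Collares, Erde, Kang, Schmid and Sorkin~\cite{ACEKSS} improved this to $(k/2+o(k))n$. Their leading term is optimal, but their error term grows with $k$: the first phase of their strategy alone lasts about $(k/2+k^{0.99})n$ rounds.

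In this paper we find the optimal constant, up to an error which tends to \emph{zero} as $k$ grows, for a large class of properties at once.

\subsection{Connections to other random graph models}

It was shown in~\cite{BHKPSS} that Builder can imitate $G(n,m)$, the $k$-out model and the min-degree process, and so inherits the typical properties of these models. Our main result does this, in asymptotically optimal time, for the uniformly random simple $k$-regular graph $G_{n,k}$ on $[n]$.

\begin{theorem}\label{thm:gen}
For every $\eps>0$ there is $k_0$ such that the following holds for every $k\ge k_0$, as $n\to\infty$ with $kn$ even. Builder has a strategy which produces a random graph $R$ distributed exactly as $G_{n,k}$, and w.h.p.\ builds a copy of $R$ within
\[
\Big(\frac k2+\frac14+\eps\Big)n
\]
rounds. The same is true with $G_{n,k}$ conditioned on any event of probability $e^{-o(n)}$.
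\end{theorem}

Thus Builder discards only about $n/4$ edges, however large $k$ is. The graph $R$ is not chosen in advance; he learns it shortly before the end of the game.

\subsection{Online games}

The constant $1/4$ cannot be lowered, as the next result shows.

\begin{theorem}\label{thm:hk}
The sequence $h_k-k/2$ is non-decreasing and converges to $1/4$.
\end{theorem}

Its first three terms are approximately $0.193$, $0.220$ and $0.232$; see~\cite{BHKPSS}. Together, the two theorems say that for large $k$ the minimum degree is asymptotically the only obstacle to any typical property of regular graphs.

\begin{theorem}\label{thm:prop}
For every $\eps>0$ there is $k_0$ such that the following holds for every $k\ge k_0$ and $kn$ even. Let $\cp$ be a monotone increasing property which implies minimum degree at least $k$, and which $G_{n,k}$ has with probability $e^{-o(n)}$. Then w.h.p.
\[
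\Big(\frac k2+\frac14-\eps\Big)n\le\tau(\cp,n)\le\Big(\frac k2+\frac14+\eps\Big)n .
\]
\end{theorem}

For $k\ge3$ and even $n$, w.h.p.\ $G_{n,k}$ decomposes into perfect matchings~\cite{Janson,MRRW}. For even $k\ge4$, it w.h.p.\ decomposes into Hamilton cycles~\cite{KW}. For $k\geq3$, it has any prescribed constant lower bound on its girth with probability bounded away from zero~\cite{Wormald}, and it is Ramanujan with probability bounded away from zero~\cite{HMY}. This gives the following corollary.

\begin{corollary}
Subject to the obvious parity conditions, the optimal number of rounds for each of the following goals is w.h.p.\ as shown, up to an error $o_k(1)n$.
\begin{center}
\begin{tabular}{||l||c||}
\hline
Goal & Rounds\\
\hline\hline
a $k$-factor & $(k/2+1/4)n$\\
\hline
$k$ edge-disjoint perfect matchings & $(k/2+1/4)n$\\
\hline
$k$ edge-disjoint Hamilton cycles & $(k+1/4)n$\\
\hline
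a $k$-factor of girth at least $g$, for any fixed $g$ & $(k/2+1/4)n$\\
\hline
a $k$-factor which is a Ramanujan graph & $(k/2+1/4)n$\\
\hline
\end{tabular}
\end{center}
\end{corollary}

These results are asymptotic in $k$. They do not determine the constants for a single perfect matching or a single Hamilton cycle, which remain open.

\subsection{Organization}

Builder spends most of the game on independent random perfect matchings, wasting almost nothing. He then balances the degrees greedily for a time that does not depend on $k$. This leaves a surplus of about half an edge per vertex, which he removes by deleting edges between vertices of too high a degree. The last two steps produce a bounded-degree graph whose distribution is far from uniform. We show that this bias disappears when that graph is mixed with the many remaining matchings: the union is within $o(n)$ edges of a uniformly random regular graph. Finally, Builder repairs these $o(n)$ edges.

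Section~\ref{sec:prelim} collects tools, including three repair strategies. Section~\ref{sec:hk} proves Theorem~\ref{thm:hk}. Section~\ref{sec:hide} shows that the bias disappears. Section~\ref{sec:strategy} describes the strategy and proves Theorems~\ref{thm:gen} and~\ref{thm:prop}. Section~\ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Loops contribute two to the degree. For multigraphs $G,G'$ on $[n]$, let $G+G'$ be their union with multiplicities added, and let $\dist(G,G')$ be the size of the symmetric difference of their edge multisets. Let $C_{n,k}$ be the configuration multigraph, obtained from a uniformly random pairing of the set $[n]\times[k]$ of half-edges. It is simple with probability bounded away from zero, and conditioned on being simple it is $G_{n,k}$; see~\cite{Wormald}.

Except in Section~\ref{sec:hk}, we work in continuous time. Builder attaches to the rounds the arrival times of a Poisson process of rate $n$. The vertices are then offered according to independent Poisson processes of rate $1$, and a period of length $T$ w.h.p.\ consists of $(T+o(1))n$ rounds. Offers for which we give no instruction are answered arbitrarily, and the resulting edges are ignored. To \emph{delete} an edge means to ignore it from then on. If an event that holds w.h.p.\ fails, Builder gives up and the remaining objects are defined arbitrarily. This affects none of our conclusions.

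\subsection{Probabilistic tools}

Two sequences of random multigraphs of bounded degree are \emph{close} if they can be coupled so that their expected distance is $o(n)$. This is an equivalence relation. The next lemma is an instance of the well-known link between concentration and transportation, which goes back to Marton~\cite{Marton}.

\begin{lemma}\label{lem:close}
Let $G$ be either $C_{n,k}$ or the sum of $k$ independent uniform perfect matchings of $[n]$. Let $G'$ be a random $k$-regular multigraph on $[n]$. Suppose that, for every $c>0$ and all sets $\mathcal E_n$ with $\Pr(G\in\mathcal E_n)\le e^{-cn}$, we have $\Pr(G'\in\mathcal E_n)\to0$. Then $G$ and $G'$ are close.
\end{lemma}

\begin{proof}
For each $n$, let $f$ be a function on $k$-regular multigraphs which is $1$-Lipschitz with respect to $\dist$. Switching two pairs changes $f$ by at most $4$. Exposing the pairs one at a time and applying Azuma's inequality (see~\cite[Theorem 2.19]{Wormald}), we find that $\Pr(|f(G)-\E f(G)|>\alpha n)$ is exponentially small for every fixed $\alpha>0$. Hence w.h.p.\ $|f(G')-\E f(G)|\le\alpha n$. Since $\dist\le kn$, it follows that $\E f(G')-\E f(G)=o(n)$. By Kantorovich duality, the maximum of this difference over $f$ is the least expected distance in a coupling.
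\end{proof}

\begin{corollary}\label{cor:close}
Let $k\ge3$.
\begin{enumerate}[(a)]
\item $G_{n,k}$, conditioned on any event of probability $e^{-o(n)}$, is close to $C_{n,k}$.
\item For even $n$, the sum of $k$ independent uniform perfect matchings is close to $C_{n,k}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate from Lemma~\ref{lem:close}. The sum in (b) is simple with probability bounded away from zero, so it is close to its version conditioned on being simple. That version is contiguous to $G_{n,k}$, meaning that the two have the same events of probability $o(1)$~\cite{Janson,MRRW}. A second application of Lemma~\ref{lem:close} finishes the proof.
\end{proof}

We also use the following observation.
\begin{itemize}
\item[$(*)$] If $X$ and $U$ are disjoint sets of even size, then uniform pairings of $X$ and of $X\cup U$ can be coupled to differ in $O(|U|)$ pairs.
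\end{itemize}
Indeed, remove the pairs meeting $U$ from the latter, and pair the freed elements of $X$ uniformly. By symmetry the result is a uniform pairing of $X$.

\begin{lemma}\label{lem:orient}
Let $K$ be a sufficiently large constant, and let $G$ be the sum of $K$ independent uniform perfect matchings of $[n]$. W.h.p.\ the following holds. Whenever integers $c(v)$ satisfy $|c(v)-K/2|\le K/20$ and $\sum_v c(v)\ge Kn/2$, there is an orientation of $G$ in which every vertex $v$ has out-degree at most $c(v)$.
\end{lemma}

\begin{proof}
By Friedman's theorem for this model~\cite{Friedman}, w.h.p.\ the second eigenvalue of $G$ is at most $2\sqrt{K-1}+1\le K/2$. Then at least $K|X|/4$ edges leave each set $X$ of size at most $n/2$. By Hakimi's theorem~\cite{Hakimi}, it suffices to check that every set $X$ spans at most $c(X)=\sum_{v\in X}c(v)$ edges. If $|X|\le n/2$, then $X$ spans at most $3K|X|/8\le c(X)$ edges. Otherwise, its complement $Y$ meets at least $5K|Y|/8\ge c(Y)$ edges, so $X$ spans at most $Kn/2-c(Y)\le c(X)$ edges.
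\end{proof}

\subsection{Repair strategies}

The first strategy uses augmenting paths of length three, like the clean-up algorithm of Gao, MacRury and Pra{\l}at~\cite{GMP}. We need exact control of the resulting distribution.

\begin{lemma}\label{lem:absorb}
Let $(x_1,y_1),\dots,(x_u,y_u)$ be given pairs of vertices, with repetitions allowed and $u\le n/400$. Suppose that Builder's graph contains a uniformly random perfect matching $M$ of a given set $W$ of at least $n/2$ vertices. Then he can select distinct edges $a_1b_1,\dots,a_ub_u$ of $M$ and claim all the edges $a_ix_i$ and $b_iy_i$, in such a way that the following hold.
\begin{enumerate}[(a)]
\item W.h.p.\ this takes time at most $70\sqrt{u/n}+o(1)$.
\item $(a_1,b_1,\dots,a_u,b_u)$ is a uniformly random sequence of distinct vertices of $W$. Given this sequence, the other edges of $M$ form a uniform perfect matching of the rest of $W$.
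\end{enumerate}
\end{lemma}

\begin{proof}
Builder plays in stages. Suppose that $r$ pairs are still unresolved. He assigns to each of them $\lfloor n/(8r)\rfloor\ge n/(16r)$ \emph{candidates}. These are distinct edges of $M$ that have not been selected, chosen and oriented uniformly at random. The stage lasts time $w=20\sqrt{r/n}\le1$. If $(a,b)$ is a candidate for $(x_i,y_i)$, then he joins $a$ to $x_i$ when $a$ is offered, and $b$ to $y_i$ when $b$ is offered. At the end of the stage, each pair which has a candidate with both ends offered selects one such candidate uniformly at random.

A candidate succeeds with probability at least $w^2/4=100r/n$. So the pairs remain unresolved independently, each with probability at most $e^{-100/16}<1/400$. The probability that at least $r/2$ of them remain is at most $2^r400^{-r/2}=10^{-r}$. Hence w.h.p.\ $r$ is halved in every stage with $r\ge\sqrt n$, and these stages take total time at most $70\sqrt{u/n}$. The expected value of $\sqrt r$ drops by a factor of at least $20$ in every stage, so the remaining stages take expected time $O(n^{-1/4})$. This proves (a).

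The procedure is invariant under permuting and reversing the edges of $M$. Given $M$, the selected sequence of oriented edges is therefore uniform, which implies (b).
\end{proof}

\begin{lemma}\label{lem:layer}
Fix $0<\delta\le1/400$. Let $n$ be even, let $Z$ be a given set of at most $\delta n$ vertices, and let $M$ be a uniform perfect matching of $[n]$. Suppose that Builder's graph contains all edges of $M$ which avoid $Z$. Then he can build a perfect matching $M'$ of $[n]$ which is exactly uniform, and w.h.p.\ this takes time at most $80\sqrt\delta$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices covered by the edges of $M$ that meet $Z$, so that $|U|\le2\delta n$. Condition on $U$. The other edges of $M$ form a uniform perfect matching of $[n]\setminus U$.

Builder samples an integer $j$, distributed as the number of edges inside $U$ in a uniform perfect matching of $[n]$. He then repeats the following $j$ times: he waits until an unmatched vertex of $U$ is offered, and joins it to another unmatched vertex of $U$ chosen uniformly. This yields a uniform matching of size $j$ in $U$. If $|U|\le n^{1/3}$, then w.h.p.\ $j=0$. Otherwise w.h.p.\ $j\le3\delta|U|$ by Chernoff's bound. In that case at least $|U|/2$ vertices of $U$ are unmatched throughout, and w.h.p.\ the $j$ steps take time at most $7\delta$.

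He pairs up the remaining vertices of $U$ arbitrarily and applies Lemma~\ref{lem:absorb} with $W=[n]\setminus U$. He then deletes the selected edges $a_ib_i$. By part (b) of that lemma, the resulting matching $M'$ is uniform among the perfect matchings with $j$ edges inside $U$. By the choice of $j$, it is uniform.
\end{proof}

The last repair strategy is a simple form of the role-switching of~\cite{BGHK}, which is also used in~\cite{ACEKSS}.

\begin{lemma}\label{lem:swap}
Let $R$ be a simple graph on $[n]$ of maximum degree at most $k$. If Builder's graph contains all but $o(n)$ edges of $R$, then he can w.h.p.\ build a copy of $R$ in time $o(1)$.
\end{lemma}

\begin{proof}
All constants in this proof depend on $k$. Builder maintains a bijection $\psi:V(R)\to[n]$, initially the identity. An edge of $R$ is \emph{missing} if its image is not in his graph. Consider a stage which starts with $b=o(n)$ missing edges, where $b\geq 1$.

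Since $R$ is $(k+1)$-colourable, some independent set $X$ of size at most $b$ meets at least $b/(k+1)$ missing edges. Greedily choose a set $Y$ of $\Omega(n)$ vertices which are at distance at least $3$ in $R$ from one another and from $X$. Split $Y$ into sets $Y_x$, $x\in X$, each of size $\Omega(n/b)$.

The stage lasts time $w=(Cb/n)^{1/(2k)}\le1$. For each $y\in Y_x$, Builder uses the offers of $\psi(y)$ to join it to the vertices of $\psi(N_R(x))$, and he uses the offers of vertices in $\psi(N_R(y))$ to join them to $\psi(x)$. He obtains all these edges with probability $\Omega(w^{2k})$. These events are independent, because the closed neighbourhoods of the vertices of $Y$ are disjoint. So if $C$ is large, each $x$ has a successful $y\in Y_x$ with probability at least $1/2$. For each such $x$, he interchanges $\psi(x)$ with $\psi(y)$ for one successful $y$.

As $X\cup Y$ is independent, no edge becomes missing, and no edge at such an $x$ remains missing. Thus $b$ never increases, and its expectation is multiplied by at most $1-1/(2k+2)$ in each stage. By Jensen's inequality, the expected total time is $O((b/n)^{1/(2k)})=o(1)$.
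\end{proof}

\section{The minimum degree game}\label{sec:hk}

We use the following facts from~\cite[Section 5.2]{BHKPSS}. The threshold for minimum degree $k$ is $(h_k+o(1))n$, whether or not loops and multiple edges are counted. Moreover, let $\mathcal S_{\min}$ be the strategy which joins the offered vertex to a uniformly random vertex of minimum degree, where degrees are evaluated before the round. Under $\mathcal S_{\min}$, w.h.p.\ the minimum degree reaches $k$ after $(h_k+o(1))n$ rounds. In this section loops and multiple edges are counted, and $h_0=0$.

\begin{proof}[Proof of Theorem~\ref{thm:hk}]
We first show that $h_{k+1}\ge h_k+1/2$, using an exchange argument like the one in~\cite{BHKPSS}. Suppose that $d(u)\ge d(w)+2$ in some position. We claim that moving one unit of degree from $u$ to $w$ does not harm Builder. He plays in the new position while imagining the old one, and copies the moves he would make there. As long as $d(u)-d(w)\ge2$ in the imagined game, the real minimum degree is at least the imagined one. The two degree increments of a round may be considered one at a time, so this difference changes in steps of $1$. If it reaches $1$, the two degree vectors differ only by interchanging $u$ and $w$, and from then on he interchanges their names. This proves the claim.

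Now let $n$ be even. After $n/2$ rounds the degrees sum to $n$, and repeated moves of the above kind make all of them equal to $1$. From that position, reaching minimum degree $k+1$ is the same as reaching minimum degree $k$ from the empty graph. Hence $h_{k+1}\ge1/2+h_k$. In other words, $e_k:=2h_k-k$ is non-decreasing. Let $e_\infty\in[0,\infty]$ be its limit.

Follow $\mathcal S_{\min}$. Let $d_t(v)$ and $\delta_t$ be the degree of $v$ and the minimum degree after $t$ rounds, and put
\[
V_t=\sum_v\big(d_t(v)-2t/n\big)^2=\sum_v d_t(v)^2-4t^2/n .
\]
The offered vertex has expected degree $2t/n$, the chosen vertex has degree $\delta_t$, and they coincide with probability $1/n$. Thus the conditional expectation of $V_{t+1}-V_t$ is $2(\delta_t+1-2t/n)-2/n$. Summing up to $t=\lfloor h_kn\rfloor$ gives
\begin{equation}\label{eq:var}
v_k:=\lim_{n\to\infty}\frac{\E V_{\lfloor h_kn\rfloor}}n
=\sum_{j=0}^{k-1}\int_{h_j}^{h_{j+1}}2(j+1-2x)\,dx
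=\sum_{j=0}^{k-1}(h_{j+1}-h_j)(1-e_j-e_{j+1}).
\end{equation}
Since $v_k\ge0$ and $h_{j+1}-h_j\ge1/2$, we must have $e_\infty\le1/2$.

It remains to show that $v_k$ is bounded, because then~\eqref{eq:var} rules out $e_\infty<1/2$. Let $t=\lfloor h_kn\rfloor$. W.h.p.\ $\delta_t\ge k-1$, and then $d_t(v)-2t/n\ge-2$ for all $v$. For an upper bound, let $N_\ell$ count the offers of $v$ in the last $\ell$ of the $t$ rounds. When Builder last chose $v$, if he ever did, its degree was at most the average degree. Therefore
\[
d_t(v)-2t/n\le1+\max_{0\le\ell\le t}(N_\ell-2\ell/n).
\]
As $e-1<2$, the sequence $\exp(N_\ell-2\ell/n)$ is a supermartingale in $\ell$. So the maximum exceeds $x$ with probability at most $e^{-x}$. Hence $v_k$ is bounded by an absolute constant.
\end{proof}

\section{Hiding a graph in a random regular graph}\label{sec:hide}

Consider a finite set of \emph{types}, with an involution $a\mapsto\bar a$ that may have fixed points. In a \emph{typed multigraph}, every half-edge has a type, and the two halves of each edge have types $a$ and $\bar a$ for some $a$. The \emph{profile} of a vertex is the multiset of types of its half-edges. A sequence of random typed multigraphs on $[n]$, with a fixed set of types and bounded degrees, is \emph{tame} if it has the following two properties.
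\begin{itemize}
\item[(T1)] Given the profiles of all vertices, the half-edges are paired uniformly at random subject to their types.
\item[(T2)] For every profile, the proportion of vertices having it converges in probability to a constant.
\end{itemize}

\begin{lemma}\label{lem:tame}
Each of the following operations preserves tameness.
\begin{enumerate}[(a)]
\item Adding an independent uniform perfect matching, with a new type $a=\bar a$.
\item Deleting all edges whose halves have types $a$ and $\bar a$, for a given $a$.
\item Marking the vertices whose profile lies in a given set, and replacing the type $a$ of each half-edge by $(a,s,s')$. Here $s$ and $s'$ record whether its own vertex and the other end of its edge are marked, and $\overline{(a,s,s')}=(\bar a,s',s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are clear. In (c), conditioning on the new types of all half-edges restricts the uniform pairing to exactly those pairings which respect the new types. This gives (T1). For (T2), types of limiting frequency zero affect only $o(n)$ vertices. For the other types, condition on the old profiles. The marks of the partners of any bounded number of half-edges are then asymptotically independent, and their distributions converge by (T2) for the old profiles. Chebyshev's inequality now gives (T2) for the new profiles.
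\end{proof}

The next result is the reason why Builder can afford to be greedy at the end of the game. It is a statement of the kind known as quiet planting (see, e.g.,~\cite{ACO}). We prove it by a second moment computation over pairs of labellings, a method developed in generality for regular graphs by Backhausz, Bordenave and Szegedy~\cite{BBS}. The point here is that no hypothesis on the planted graph beyond tameness is needed once $k$ is large.

\begin{proposition}\label{pro:hide}
Let $S$ be a tame $B$-regular multigraph, defined for even $n$. For every sufficiently large $k$, if $C_{n,k-B}$ is independent of $S$, then a uniformly random relabelling of $S+C_{n,k-B}$ is close to $C_{n,k}$.
\end{proposition}

\begin{proof}
Let $A$ be the set of types of positive limiting frequency. Fix $0<\gamma<1$ such that w.h.p.\ each of them occurs on at least $\gamma n$ half-edges. Give a new type $0=\bar0$ to all other half-edges of $S$ and to all half-edges of $C_{n,k-B}$, and pair the half-edges of type $0$ uniformly. By $(*)$, the new multigraph is close to the old one.

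Condition on the number of vertices with each profile, assuming that each type in $A$ occurs at least $\gamma n$ times. Let $m_an$ be the number of half-edges of type $a$. Then $\gamma\le m_a\le B$ for $a\in A$, and $m_0\ge k-B$. Below, $C$ denotes constants depending only on $B$, $\gamma$ and $|A|$.

Relabel the vertices at random, and number the half-edges at each vertex in random order. The multigraph is now given by a pairing $\pi$ of $[n]\times[k]$, which can be generated as follows. Let $\lambda$ be the law of a word in $(A\cup\{0\})^k$ obtained by drawing the profile of a uniformly random vertex and ordering it uniformly. Give the $n$ vertices independent words with law $\lambda$, and condition on the event $F$ that every profile occurs the prescribed number of times. By Stirling's formula, $\Pr(F)\ge n^{-O(1)}$. Call the resulting labelling of the half-edges $\sigma$. Then $\pi$ is uniform among the pairings which respect $\sigma$.

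Let $f$ be the density of $\pi$ with respect to the uniform pairing. We will show that, under the uniform pairing,
\begin{equation}\label{eq:second}
\E f^2\le n^{O(1)}.
\end{equation}
By the Cauchy--Schwarz inequality, events which are exponentially unlikely for $C_{n,k}$ are then exponentially unlikely for $\pi$. So Lemma~\ref{lem:close} will complete the proof.

Consider any labelling of $N=kn$ half-edges by a bounded number of types, in which type $a$ occurs $n_a$ times. By Stirling's formula, the probability that a uniform pairing respects it is either $0$ or, up to a polynomial factor, $\prod_a(n_a/N)^{n_a/2}$. Let $\sigma'$ be an independent copy of $\sigma$. For $a,b\in A\cup\{0\}$, let $x_{ab}n$ be the number of half-edges labelled $a$ by $\sigma$ and $b$ by $\sigma'$, and put $y_{ab}=m_am_b/k$. The tables $x$ and $y$ have the same row sums and the same column sums. Applying the above estimate to $\sigma$, to $\sigma'$ and to the joint labelling $(\sigma,\sigma')$, we get
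\begin{equation}\label{eq:f2}
\E f^2\le n^{O(1)}\,\E_{\sigma,\sigma'}\exp\Big(\frac n2\sum_{a,b\in A\cup\{0\}}\varphi(x_{ab},y_{ab})\Big),
\qquad \varphi(x,y)=x\log\frac xy-x+y .
\end{equation}
We will use the elementary bounds
\begin{equation}\label{eq:phi}
\frac{(x-y)^2}{2\max\{x,y\}}\le\varphi(x,y)\le\frac{(x-y)^2}y .
\end{equation}
Let $\Phi(x)=\sum_{a,b\in A}\varphi(x_{ab},y_{ab})$. For $a,b\in A$ we have $0\le x_{ab}\le B$ and $\gamma^2/k\le y_{ab}\le B^2/k$.

\begin{claim}\label{cl:zero}
If $k$ is large, the terms in~\eqref{eq:f2} with $a=0$ or $b=0$ sum to at most $\Phi(x)/10$.
\end{claim}

\begin{proof}
Put $\Delta_{ab}=x_{ab}-y_{ab}$. The rows and columns of $\Delta$ sum to zero, so each entry with a zero index is, up to sign, a sum of entries indexed by $A\times A$. Entries of $y$ with a zero index are at least $\gamma/2$. By~\eqref{eq:phi}, the terms in question therefore sum to at most $C\sum_{a,b\in A}\Delta_{ab}^2$.

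Let $a,b\in A$. If $x_{ab}\le k^{-1/2}$, then $\Delta_{ab}^2\le2k^{-1/2}\varphi(x_{ab},y_{ab})$ by~\eqref{eq:phi}. Otherwise $\varphi(x_{ab},y_{ab})\ge x_{ab}(\frac12\log k-C)$, while $\Delta_{ab}^2\le Bx_{ab}$. In both cases $\Delta_{ab}^2\le C\varphi(x_{ab},y_{ab})/\log k$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:table}
If $k$ is large, any given table $x$ occurs with probability at most $n^{O(1)}e^{-2n\Phi(x)/3}$.
\end{claim}

\begin{proof}
For $a,b\in A$, put $u_{ab}=x_{ab}/y_{ab}\le Ck$ and $g_{ab}=u_{ab}^{3/4}-1$. Put $g_{ab}=0$ if $a=0$ or $b=0$, and let $\Gamma=\max|g_{ab}|\le Ck^{3/4}$. All sums over $a,b$ in this proof run over $A\times A$.

If the table of $(\sigma,\sigma')$ is $x$, then the product of the non-negative numbers $1+g_{\sigma(h)\sigma'(h)}$ over all half-edges $h$ equals $\exp(\frac34n\sum x_{ab}\log u_{ab})$. We drop the conditioning on $F$ and apply Markov's inequality. The probability of the table $x$ is then at most
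\[
\Pr(F)^{-2}\,\Lambda^n\exp\Big(-\frac{3n}4\sum x_{ab}\log u_{ab}\Big),
\qquad\text{where}\quad
\Lambda=\E\prod_{i=1}^k(1+g_{\omega_i\omega'_i})
\]
and $\omega,\omega'$ are independent words with law $\lambda$.

Expand the product defining $\Lambda$. The linear terms contribute
\[
\sum y_{ab}\,g_{ab}\le\frac34\sum y_{ab}(u_{ab}-1)=\frac34\sum(x_{ab}-y_{ab}),
\]
by concavity of $u^{3/4}$. Any $j$ given letters of $\omega$ are all non-zero with probability at most $(B/k)^j$. So the terms of degree $j$ contribute at most $\binom kj(B/k)^{2j}\Gamma^j\le(B^2\Gamma/k)^j/j!$ in absolute value. For large $k$ we have $B^2\Gamma/k\le1$, and the terms of degree at least two contribute at most $B^4\Gamma^2/k^2$ in total. Since $\log\Lambda\le\Lambda-1$, the probability of the table is at most
\[
n^{O(1)}\exp\Big(-\frac{3n}4\Phi(x)+\frac{B^4\Gamma^2}{k^2}\,n\Big).
\]
Finally, $|u^{3/4}-1|\le|u-1|/\max\{u,1\}^{1/4}$ for all $u\ge0$. Together with~\eqref{eq:phi}, this gives
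\[
g_{ab}^2\le2\max\{u_{ab},1\}^{1/2}\,\frac{\varphi(x_{ab},y_{ab})}{y_{ab}}\le Ck^{3/2}\,\Phi(x).
\]
Hence $B^4\Gamma^2/k^2\le C\Phi(x)/\sqrt k$, which proves the claim.
\end{proof}

There are only polynomially many tables, and $\frac12\cdot\frac{11}{10}<\frac23$. So~\eqref{eq:second} follows from~\eqref{eq:f2} and Claims~\ref{cl:zero} and~\ref{cl:table}.
\end{proof}

\section{Builder's strategy}\label{sec:strategy}

Throughout this section $0<\eps<10^{-3}$. Until Subsection~\ref{sub:final}, $n$ is even.

\subsection{Building random perfect matchings}

Builder must stop working on the matchings without wasting offers, and without making what he does next depend on them. To achieve this he arranges that, at a certain moment, every vertex needs the same number $Q$ of further offers.

\begin{proposition}\label{pro:layers}
If $Q$ is a sufficiently large integer in terms of $\eps$, and $d$ is sufficiently large in terms of $Q$, then Builder has a strategy consisting of the following periods:
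\begin{enumerate}[(i)]
\item an \emph{initial period} of deterministic length at most $d/2-Q+\eps$;
\item a \emph{shared period} of length $2Q$ immediately after it, in which he uses only the first $Q$ offers of each vertex;
\item a \emph{repair period}, which starts at any given later time and w.h.p.\ has length at most $\eps$.
\end{enumerate}
It produces perfect matchings $M_1,\dots,M_d$, which w.h.p.\ lie in his graph. They are independent and uniform, even conditionally on all offers made before the repair period.
\end{proposition}

\begin{proof}
Choose $m\ge Q$ and integers $q_0,\dots,q_m$ such that
\[
q_m=Q,\qquad Q+j\le q_{m-j}\le Q+j+2\quad(1\le j\le m),\qquad d=2Q+\sum_{i<m}q_i .
\]
This is possible for all large $d$. Indeed, for a given $m$ the last expression takes $2m+1$ consecutive values, and passing to $m+1$ raises the least of them by $Q+m+1\le2m+1$. Note that $|q_i-q_{i-1}|\le3$.

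Put $K_0=2q_0$ and $K_i=2q_i-q_{i-1}$ for $1\le i\le m$, so that $\sum_iK_i=d$. Before the game, Builder samples $d$ independent uniform perfect matchings. He groups them into \emph{blocks} $0,\dots,m$, where block $i$ consists of $K_i$ matchings.

For $i<m$, stage $i$ lasts time $q_i/2+q_i^{-2}$. These stages form the initial period, whose length is at most $d/2-Q+1/Q$. Stage $m$ is the shared period. Let $N_i(v)$ be the number of offers of $v$ in stage $i$. For $i<m$, call $v$ \emph{atypical} in stage $i$ if $|N_i(v)-q_i/2|>q_i/100$. Set $N_i^*(v)=\lceil q_i/2\rceil$ in that case, and $N_i^*(v)=N_i(v)$ otherwise. Call $v$ atypical in stage $m$ if $N_m(v)<Q$, and set $N_m^*(v)=Q$ for all $v$.

A vertex is atypical in stage $i$ with probability at most $2e^{-cq_i}$, for an absolute constant $c>0$. Consequently $\E N_i^*(v)>q_i/2$ for $i<m$, and w.h.p.
\begin{equation}\label{eq:enough}
\sum_vN_i^*(v)\ge q_in/2\qquad\text{for all }i<m .
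\end{equation}

Every vertex $v$ has a queue, whose entries are edges at $v$ or blanks. At the start of stage $i$ the queue will have exactly $q_i$ entries. On the $j$th offer of $v$ in this stage, for $j\le q_i$, Builder claims the $j$th entry unless it is blank. At the end of the stage he removes the first $N_i^*(v)$ entries. If $v$ was not atypical, all removed edges have been claimed.

The number of entries which must be appended to the queue at the start of stage $i$ is
\[
c_0(v)=q_0=K_0/2,\qquad c_i(v)=q_i-q_{i-1}+N_{i-1}^*(v)\quad(i\ge1).
\]
We have $|c_i(v)-K_i/2|\le K_i/20$, and $\sum_vc_i(v)\ge K_in/2$ by~\eqref{eq:enough}. By Lemma~\ref{lem:orient}, w.h.p.\ Builder can orient block $i$ with out-degrees at most $c_i(v)$. He appends the out-edges of $v$ to its queue, and pads with blanks to reach $c_i(v)$ new entries.

Stage $m$ empties the queues. If $i+2<m$, then stages $i$, $i+1$ and $i+2$ together remove at least $3\cdot0.49(q_i-6)\ge q_i$ entries from each queue. So every edge of block $i$ leaves its queue by the end of stage $\min\{i+2,m\}$. Let $Z_i$ be the set of vertices which are atypical in one of the stages $i,\dots,\min\{i+2,m\}$. Then Builder has claimed all edges of block $i$ that avoid $Z_i$. W.h.p.\ $|Z_i|\le\delta_in$, where $\delta_i=e^{-cq_i/2}$.

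The sets $Z_i$ are determined by the offers alone, and the sampled matchings are independent of the offers. Condition on all offers made before the repair period. In that period Builder applies Lemma~\ref{lem:layer} to each matching in turn, using $Z_i$ for those in block $i$. Each application involves only its own matching and fresh randomness. So the resulting matchings $M_1,\dots,M_d$ are independent and uniform. W.h.p.\ the total time is at most
\[
80\sum_iK_i\sqrt{\delta_i}\le480\sum_{q\ge Q}qe^{-cq/4}\le\eps ,
\]
since $K_i\le2q_i$ and no value occurs more than three times among the $q_i$.
\end{proof}

\subsection{Balancing the degrees}

Fix $Q$ large enough for Proposition~\ref{pro:layers} and for the estimate on $\mu$ below. Fix an integer $T\ge4Q^2/\eps$. Then fix $\eta>0$ such that $1/(2\eta)$ is an integer and $\eta(8Q+4T)\le\eps$, and put $I=T/\eta$.

We describe how Builder uses the spare offers of the shared period, and some further time, to build a multigraph $G^*$. Time is divided into \emph{slots}. In slot $i$, each vertex $v$ has $\zeta_i(v)$ \emph{heads}, known at the start of the slot, and $\xi_i(v)$ \emph{tails}, which are some of its offers. Builder lists all heads of the slot in a uniformly random order. He joins each tail, as it arrives, to the next head on the list, as long as one remains.

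Slot $0$ is the shared period. The tails of $v$ are those of its offers whose number is between $Q+1$ and $3Q$. Their expected number $\mu$ satisfies $Q-\eps\le\mu\le2Q$ when $Q$ is large. Independently for each $v$, Builder draws $\zeta_0(v)\in\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$ with mean $\mu$.

For $i\ge1$, slot $i$ has length $-\log(1-\eta)\le\eta+\eta^2$. The first offer of $v$ in the slot, if there is one, is its only tail. Thus $\xi_i(v)=1$ with probability $\eta$. To define the heads, let
\[
D_i(v)=\sum_{s<i}\big(\xi_s(v)+\zeta_s(v)\big),\qquad m_i=\E D_i(v),\qquad j_i=\min\{j:\Pr(D_i(v)\le j)\ge\eta\}.
\]
Set $\zeta_i(v)=1$ if $D_i(v)<j_i$, and $\zeta_i(v)=0$ if $D_i(v)>j_i$. If $D_i(v)=j_i$, decide by an independent coin, whose bias is chosen so that $\E\zeta_i(v)=\eta$. The histories of different vertices are independent and identically distributed, and $m_i=2\mu+2\eta(i-1)$. We omit $v$ from the notation when convenient.

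\begin{lemma}\label{lem:stop}
There is $1\le i\le I$ with $m_i-j_i\le1/2+\eps$.
\end{lemma}

\begin{proof}
The variable $\xi_i$ is independent of $(D_i,\zeta_i)$, and $\E(D_i\zeta_i)\le\eta j_i$. Therefore
\[
\Var D_{i+1}-\Var D_i=\Var\xi_i+\Var\zeta_i+2\Cov(D_i,\zeta_i)\le2\eta\big(1-(m_i-j_i)\big).
\]
Since $0\le D_1\le4Q$, we have $\Var D_1\le4Q^2$. Summing over $1\le i\le I$ gives
\begin{equation}\label{eq:avg}
\frac1I\sum_{i=1}^I(m_i-j_i)\le1+\frac{2Q^2}T\le1+\frac\eps2 .
\end{equation}
Suppose that the lemma fails. As $j_i$ is an integer, $m_i-j_i-1/2-\eps$ is then at least the fractional part of $m_i-1/2-\eps$, for every $i$. The $m_i$ increase in steps of $2\eta$, and $I$ is a multiple of $1/(2\eta)$. So these fractional parts have average at least $1/2-\eta$. The left-hand side of~\eqref{eq:avg} is then at least $1+\eps-\eta>1+\eps/2$, a contradiction.
\end{proof}

Fix $i$ as in Lemma~\ref{lem:stop}, and put $J=j_i$ and $D=D_i$. Builder plays slots $0,\dots,i-1$, and $G^*$ consists of the edges he obtains in them. Slots $1,\dots,i-1$ take time at most
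\begin{equation}\label{eq:time}
(i-1)(\eta+\eta^2)\le\frac{m_i}2-\mu+\eta T\le\frac J2+\frac14-Q+3\eps .
\end{equation}
We have $\Pr(D<J)<\eta$, so Markov's inequality gives $J\le2m_i\le8Q+4T$. It follows that
\begin{equation}\label{eq:def}
\E(J-D)_+\le\eta J\le\eps,\qquad \E(D-J)_+=m_i-J+\E(J-D)_+\le1 .
\end{equation}
All degrees in $G^*$ are at most $L:=4Q+2I$. In each slot, the numbers of heads and tails w.h.p.\ differ by $o(n)$. Hence all but $o(n)$ vertices $v$ have all their heads and tails used, and so have degree $D(v)$ in $G^*$.

Give each half-edge of $G^*$ a type which records its slot and whether it is a head or a tail. Then $G^*$ is tame. Property (T2) is the law of large numbers. For (T1), note that the variables $\xi_s(v)$ and $\zeta_s(v)$ do not depend on the random orders of the heads. So, given all offers, all coins and the sets of heads that are used, the bijections between the used tails and the used heads of the different slots are independent and uniform.

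\subsection{Removing the surplus}

Fix an integer $r\ge(2L/\eps)^2$, and put $B=J+r+1$.

\begin{proposition}\label{pro:regular}
Suppose that Builder has built $G^*$ and perfect matchings $M_1,\dots,M_{r+1}$, which are uniform and independent of one another and of $G^*$. Then, w.h.p.\ in time at most $100\sqrt\eps$, he can build a tame $B$-regular multigraph $S$.
\end{proposition}

\begin{proof}
Start from $G^*+M_1+\dots+M_r$. The \emph{surplus} of a vertex is the amount by which its current degree exceeds $J+r$, and its \emph{deficit} is the amount by which its current degree falls short of $J+r$. By~\eqref{eq:def}, w.h.p.\ the total surplus is at most $(1+o(1))n$ and the total deficit is at most $(\eps+o(1))n$.

For $s=1,\dots,r$ in turn, delete every edge of $M_s$ whose two ends both have positive surplus. This creates no deficit. Let $p_sn$ be the number of vertices with positive surplus before step $s$, and $p_{r+1}n$ the number after step $r$. The set of these vertices before step $s$ is independent of $M_s$. So w.h.p.\ step $s$ lowers the total surplus by $(p_s^2+o(1))n$. The $p_s$ are non-increasing, and therefore $rp_{r+1}^2\le1+o(1)$.

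Next, delete all edges of $G^*$ at the vertices which still have positive surplus. Now all degrees are at most $J+r$, and w.h.p.\ the total deficit is at most
\[
\big(\eps+2L/\sqrt r+o(1)\big)n\le3\eps n .
\]
The surplus of a vertex is determined by its profile. So every step so far is a composition of the operations in Lemma~\ref{lem:tame}, and the current multigraph $S'$ is tame. None of these steps takes any time.

Attach to each vertex as many new half-edges as its deficit. Their total number is even, as $n$ is even; call it $2u$. Group them into $u$ pairs arbitrarily, apply Lemma~\ref{lem:absorb} to these pairs and $M_{r+1}$, and delete the selected edges of $M_{r+1}$. W.h.p.\ this takes time at most $70\sqrt{3\eps/2}+o(1)\le100\sqrt\eps$. Let $S$ consist of $S'$, the $2u$ new edges and the rest of $M_{r+1}$. It is $B$-regular.

Introduce three further types: one for the half-edges which filled a deficit, one for their partners, and one for the rest of $M_{r+1}$. By Lemma~\ref{lem:absorb}(b), given $S'$, the partners sit on a uniformly random set of $2u$ vertices. They are joined to the deficit half-edges by a uniform bijection, and the other vertices carry a uniform perfect matching. This gives (T1). Since $u/n$ converges in probability, it also gives (T2).
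\end{proof}

\subsection{Proofs of Theorems~\ref{thm:gen} and~\ref{thm:prop}}\label{sub:final}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The constants $Q,T,\eta,J,r,B$, and the limiting profile frequencies of $S$, depend only on $\eps$. Let $k$ be sufficiently large in terms of them, and put $d=k-J$. Assume first that $n$ is even.

Builder plays the initial and shared periods of Proposition~\ref{pro:layers}. He builds $G^*$ during the shared period and the slots which follow it. He then plays the repair period. The resulting matchings $M_1,\dots,M_d$ are independent, uniform, and independent of $G^*$. Using Proposition~\ref{pro:regular}, he turns $G^*$ and $M_1,\dots,M_{r+1}$ into $S$. His graph now contains the $k$-regular multigraph
\[
R_0=S+M_{r+2}+\dots+M_d ,
\]
in which the $d-r-1=k-B$ matchings are independent of $S$. By~\eqref{eq:time}, w.h.p.\ the time used so far is at most
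\[
\Big(\frac d2-Q+\eps\Big)+2Q+\Big(\frac J2+\frac14-Q+3\eps\Big)+\eps+100\sqrt\eps
=\frac k2+\frac14+5\eps+100\sqrt\eps .
\]

Let $R_1$ be a uniformly random relabelling of $R_0$. By Corollary~\ref{cor:close}(b) and Proposition~\ref{pro:hide}, $R_1$ is close to $C_{n,k}$. If $n$ is odd, then $k$ is even. In that case Builder does all of the above on $[n-1]$, and $R_1$ is again close to $C_{n,k}$ by $(*)$.

Let $R$ have the desired distribution, that is, that of $G_{n,k}$, possibly conditioned on an event of probability $e^{-o(n)}$. By Corollary~\ref{cor:close}(a), there is a coupling of $R_1$ and $R$ with $\E\dist(R_1,R)=o(n)$. Builder samples $R$ from its conditional distribution given $R_1$ under this coupling. Then $R$ has exactly the desired distribution, and w.h.p.\ his graph contains all but $o(n)$ edges of a copy of $R$. By Lemma~\ref{lem:swap}, he w.h.p.\ completes a copy of $R$ in further time $o(1)$. As $\eps$ can be taken arbitrarily small, the theorem follows.
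\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
For the upper bound, apply Theorem~\ref{thm:gen} to $G_{n,k}$ conditioned on having $\cp$. For the lower bound, $\cp$ implies minimum degree at least $k$, so w.h.p.\ $\tau(\cp,n)\ge(h_k-o(1))n$. By Theorem~\ref{thm:hk}, $h_k>k/2+1/4-\eps$ for large $k$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\noindent\textbf{Fixed degree.} The $k$-factor game is not solved exactly for any single $k$, and our proof gives no useful rate for the error $o_k(1)$. The surplus of a vertex is hard to remove when none of its neighbours has a surplus. This suggests an exponentially small gap between the $k$-factor game and the minimum degree game.

\begin{question}
Does a $k$-factor take $(h_k+e^{-\Theta(k)})n$ rounds?
\end{question}

\noindent\textbf{Growing degree.} The repair in Lemma~\ref{lem:swap} is fast only when the proportion of missing edges is extremely small in terms of $k$. Our argument therefore does not cover, for example, $k=\log n$.

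\begin{question}
Can Builder generate $G_{n,k}$ in $(k/2+1/4+o(1))n$ rounds whenever $k\to\infty$ and $k=n^{o(1)}$?
\end{question}

\noindent\textbf{Other degree sequences.} Proposition~\ref{pro:hide} relies on regularity: the degree of a vertex reveals nothing about its history. If the target degrees are unequal, Builder can save rounds by giving the larger ones to vertices which are offered often late in the game, but this creates visible correlations between the degrees of adjacent vertices. It would be interesting to find the optimal time for generating a uniformly random graph with a given degree distribution.

\end{document}
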